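# Pachl's decidability theorem by finite quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pachl proved that reachability is decidable for communicating finite state machines whose reachable channel contents form recognizable relations, even when these relations are not given. We give a proof that uses only the definition of recognizability and search in a finite graph: run the protocol with its channel contents evaluated in a finite monoid. We also shorten the proof of his companion theorem on cyclic protocols. Finally, we answer his open problem negatively: deadlock is undecidable if "recognizable" is weakened to "rational".

## 1. Definitions and results

### The model

We use the model of Pachl [1]. A *protocol* $P$ consists of finitely many finite-state processes and finitely many unbounded FIFO channels. Each channel $\xi$ has one sender, one receiver and a finite alphabet $M_\xi$. The alphabets are disjoint, and $A$ denotes their union. Each transition of a process either sends a letter ($!a$) or receives one ($?a$). The empty word is $\lambda$.

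Let $Q$ be the finite set of *composite states*, that is, tuples of process states. Write $p\xrightarrow{!a}q$ or $p\xrightarrow{?a}q$ when one transition of one process changes $p\in Q$ into $q\in Q$.

The contents of all the channels together form a single element of the monoid
$$N=\prod_\xi M_\xi^*.$$
We identify a word over $M_\xi$ with the tuple having that word in channel $\xi$ and $\lambda$ elsewhere. A *configuration* is an element of $Q\times N$. The *steps* are, for all $x\in N$,
$$(p,x)\to(q,xa)\ \text{ if } p\xrightarrow{!a}q,\qquad (p,ax)\to(q,x)\ \text{ if } p\xrightarrow{?a}q. \tag{1}$$

A *run* is a finite sequence of steps from the initial configuration $c_0=(q_0,1)$. Let $R$ be the set of configurations reached by runs. A *deadlock* is a configuration in which all channels are empty and no process has an outgoing send transition.

For a monoid morphism $h$ defined on $N$, write $h(q,x)=(q,h(x))$. We use two standard notions [2, Chapter III].

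- A set $X\subseteq Q\times N$ is *recognizable* if there is a morphism $h$ from $N$ onto a finite monoid such that membership of $c$ in $X$ depends only on $h(c)$. We then say that $h$ *recognizes* $X$.
- A subset of $N$ is *rational* if it is the image of a regular language under the natural morphism $\pi:A^*\to N$. A set $X\subseteq Q\times N$ is rational if every section $\{x:(q,x)\in X\}$ is rational.

Pachl's *recognizable channel property* and *rational channel property* say that $R$ is recognizable or rational, respectively. His definition allows a different morphism for each section. This is equivalent, since the product of these finitely many morphisms, taken onto its image, serves for all sections.

### The main theorem

Call $T\subseteq Q\times N$ a *target* if it is given as a finite union of sets of the forms $\{(q,x)\}$ and $\{q\}\times xN$.

**Theorem 1** (Pachl [1, Corollaries 9.6 and 9.10]). *There is an algorithm that, given a protocol whose reachability set $R$ is recognizable and a target $T$, decides whether $R$ meets $T$.*

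The communication graph is arbitrary. The algorithm receives neither a description of $R$ nor a bound on the size of one. Finite targets cover reachability of a configuration, deadlock, and *stability* of a composite state $q$ (reachability of $(q,1)$). Targets made of sets $\{q\}\times aN$ cover the question of whether message $a$ can arrive at a given state.

### Previous proofs

Without a hypothesis on $R$, these problems are undecidable, by Brand and Zafiropulo [3].

The simplest proof of Theorem 1 that I know is Pachl's own. It runs two searches in parallel. One looks for a run reaching $T$. The other enumerates families of recognizable relations, looking for an inductive invariant that avoids $T$. To test a candidate, it computes the images of the relations under sends and receptions, and then decides inclusions. The proof is short because it takes these algorithms on recognizable relations as known.

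Two later methods are related. Heußner, Le Gall and Sutre [4] use abstraction refinement with recognizable partitions. Lisitsa [5] encodes reachability in first-order logic and searches for a finite countermodel. His completeness proofs build such a model from a finite monoid recognizing an invariant, and they are the closest precedent for our argument.

The general ideas behind our proof are classical. Deciding a problem by searching through finite quotients goes back to McKinsey [6]. Homomorphic images of transition systems are standard in model checking [7].

### What is new

1. Section 2 proves Theorem 1 without enumerating or testing invariants. It uses no closure property of recognizable relations, no inclusion algorithm, no automaton construction and no logical encoding.
2. Section 3 gives a shorter proof of Pachl's theorem on cyclic protocols [1, Theorem 8.3 and Corollary 8.7]. One explicit morphism replaces his use of the theory of rational transductions.
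3. Section 4 answers [1, Open problem 9.2] negatively. To my knowledge this result is new.

No proof below relies on a result of [1].

## 2. Proof of Theorem 1

Let $h$ be a morphism from $N$ onto a finite monoid $H$. Apply the rules (1) in $H$ instead of $N$. This gives a finite graph $P_h$ on $Q\times H$ whose edges are, for all $m\in H$,
$$(p,m)\to(q,m\,h(a))\ \text{ if } p\xrightarrow{!a}q,\qquad (p,h(a)\,m)\to(q,m)\ \text{ if } p\xrightarrow{?a}q.$$
Substituting $m=h(x)$ shows that
$$\text{the edges of }P_h\text{ are exactly the images }h(c)\to h(d)\text{ of the steps }c\to d. \tag{2}$$

**Algorithm.** List all such morphisms as $h_1,h_2,\dots$, allowing repetitions. This is effective: each is given by a finite monoid table and elements $h(a)$, $a\in A$, that generate the monoid and commute when the letters belong to different channels. For $n=1,2,\dots$:

- if some run of length at most $n$ ends in $T$, answer **yes**;
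- if $P_{h_n}$ has no path from $h_n(c_0)$ to $h_n(T)$, answer **no**.

Both tests are finite searches. The set $h(T)$ is read from the table, since $h(xN)=h(x)H$.

**Correctness.** A "yes" is witnessed by a run. A "no" is correct because, by (2), $h_n$ maps runs to paths.

**Termination.** If $R$ meets $T$, the first test eventually succeeds. Otherwise, let $h=h_n$ recognize $R$, so that $h(c)\in h(R)$ implies $c\in R$. Then $h(R)$ contains $h(c_0)$ and is disjoint from $h(T)$. By (2), no edge leaves $h(R)$, because for every step $c\to d$,
$$h(c)\in h(R)\ \Longrightarrow\ c\in R\ \Longrightarrow\ d\in R\ \Longrightarrow\ h(d)\in h(R).$$
So the second test succeeds at stage $n$. ∎

### Comparison with the invariant proof

We keep Pachl's idea of interleaving two searches. The simplification is in the search for a negative answer, which is where his proof does its work.

| | Pachl's proof | This proof |
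|---|---|---|
| Object enumerated | A recognizable relation for each composite state | One morphism onto a finite monoid |
| Sends | Effective closure of recognizable relations under appending a letter | A table lookup |
| Receptions | Effective closure under left quotient by a letter | A table lookup |
| Test | Inclusion of recognizable relations | Path search in a finite graph |

The closure constructions disappear because we never form the image of a set of channel contents under a transition. Such an image may need a different monoid: the trivial monoid recognizes $N$, but not $Na$. In our proof $H$ stays fixed throughout a test.

I claim no gain in running time. A monoid can be exponentially larger than an automaton for the same language.

Pachl's statements about certificates [1, Theorems 9.4, 9.5 and 9.9] also follow from (2). For $Y\subseteq Q\times H$, the set $h^{-1}(Y)$ is closed under steps exactly when no edge of $P_h$ leaves $Y$, which is a finite check. When the algorithm answers "no", let $Y$ be the set of vertices reachable from $h(c_0)$. Then $h^{-1}(Y)$ is a recognizable inductive invariant that contains $c_0$ and avoids $T$.

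## 3. Cyclic protocols

A protocol is *cyclic* if its communication graph is a directed cycle.

**Theorem 2** (Pachl [1, Theorem 8.3]). *For a cyclic protocol, the following are equivalent.*

- *(a) $R$ is recognizable.*
- *(b) $R$ is rational.*
- *(c) For every channel $\beta$, all the languages $\{x\in M_\beta^*:(q,x)\in R\}$, $q\in Q$, are regular.*
- *(d) For some channel $\beta$, all these languages are regular.*

With Theorem 1, this shows that reachability and deadlock are decidable for cyclic protocols with the rational channel property, which includes [1, Corollary 8.7].

**Proof.** (a)⇒(b). Let $h$ recognize $R$, and let $X\subseteq N$ be a section of $R$. The language $\pi^{-1}(X)$ is recognized by $h\circ\pi$, so it is regular. Its image under $\pi$ is $X$.

(b)⇒(c). If $X=\pi(L)$ with $L$ regular, then $X\cap M_\beta^*=L\cap M_\beta^*$ is regular.

(c)⇒(d) is immediate.

(d)⇒(a). Number the channels $0,\dots,\ell$ along the cycle, starting with $\beta$. For $1\le i\le\ell$, let process $i$ be the one that reads channel $i-1$ and writes channel $i$. Put
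$$N_i=M_0^*\times\dots\times M_i^*\subseteq N,\qquad R_i=R\cap(Q\times N_i).$$
As in [1], we show by induction that $R_i$ is a recognizable subset of $Q\times N_i$. The case $i=0$ is (d), since regular languages are recognized by finite monoids. The case $i=\ell$ is (a).

Fix $i\ge1$. Write $p\overset{u/v}{\Longrightarrow}q$ if process $i$ has a path from its state $p$ to its state $q$ that receives the word $u$ and sends the word $v$. Let $s$ denote the states of the other processes. We claim that, for $x\in N_{i-1}$ and $v\in M_i^*$,
$$((s,q),xv)\in R_i\iff \exists p,u:\ p\overset{u/v}{\Longrightarrow}q\ \text{ and }\ ((s,p),ux)\in R_{i-1}. \tag{3}$$

For the implication from right to left, let process $i$ follow the path.

For the converse, observe that if a run ends with channel $i$ nonempty, then the last step of process $i$ can be postponed to the end of the run, with the same final configuration.

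- If that step is a reception, no later step reads channel $i-1$, so the letter can wait at the head of that channel.
- If it is a send, its letter is the last one put into channel $i$. That channel is nonempty at the end, so the letter is never received.

Take a run to $((s,q),xv)$. While it ends with channel $i$ nonempty, postpone the last step of process $i$ and remove it. The run gets shorter each time, so this stops. The removed steps, in their original order, form a path $p\overset{u/v}{\Longrightarrow}q$, and the remaining run ends in $((s,p),ux)$. This proves (3).

Now let $h:N_{i-1}\to H$ recognize $R_{i-1}$. For $v\in M_i^*$ define
$$k(v)=\{(p,h(u),q): p\overset{u/v}{\Longrightarrow}q\}.$$
There are only finitely many sets of such triples, and they carry the associative product
$$YZ=\{(p,mm',r):(p,m,q)\in Y\text{ and }(q,m',r)\in Z\text{ for some }q\}.$$
A path sending $vv'$ is a path sending $v$ followed by one sending $v'$. Hence $k(vv')=k(v)k(v')$, and $k$ is a morphism onto a finite monoid with identity $k(\lambda)$.

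The right side of (3) says that some $(p,m,q)\in k(v)$ satisfies $((s,p),m\,h(x))\in h(R_{i-1})$. This depends on $x$ and $v$ only through $h(x)$ and $k(v)$. So the morphism $xv\mapsto(h(x),k(v))$ recognizes $R_i$. ∎

## 4. Rationality is not enough in general

Pachl asked whether deadlock is decidable for all protocols with the rational channel property [1, Open problem 9.2]. He showed that it is when the protocol consists of a sender and a receiver joined by two parallel channels [1, Theorem 10.3]. One more channel makes it undecidable.

**Theorem 3.** *Deadlock and stability are undecidable for protocols whose reachability set is promised to be rational. This holds already for two processes joined by three channels in the same direction.*

The idea is to take a rational relation that contains an equal pair exactly when a computation halts, and to add *all unequal pairs* to it. This does not affect which equal pairs are present, but it makes the reachable channel contents rational. The padding is in the spirit of the classical undecidability proofs for inclusion of rational relations [2, Chapter III]. Comparing two channels letter by letter is as in [1, Lemma 7.7].

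We use one published undecidability result. A *2-tag system* consists of a finite alphabet $\Sigma$, a map $g:\Sigma\to\Sigma^*$ and a word $w_0\in\Sigma^*$. Put $f(abz)=z\,g(a)$ for $a,b\in\Sigma$ and $z\in\Sigma^*$. The system *halts* if iterating $f$ from $w_0$ reaches a word of length at most one. Whether a given 2-tag system halts is undecidable [8].

**Proof.** Given a 2-tag system, we construct a protocol that always has a rational reachability set, and that reaches a deadlock exactly when the system halts.

*The relation.* Take new letters $\#$ and $\dashv$, and put $\Gamma=\Sigma\cup\{\#\}$. For an alphabet $B$, let $\Delta_B=\{(z,z):z\in B^*\}$. Multiplying pairs componentwise, define
$$W=(w_0\#,\lambda)\Big(\bigcup_{a,b\in\Sigma}(\lambda,ab)\,\Delta_\Sigma\,(g(a)\#,\#)\Big)^{*}\ \{(\lambda,e\#):e\in\Sigma\cup\{\lambda\}\}.$$
Its elements are the pairs
$$\big(w_0\#f(z_1)\#\cdots f(z_n)\#,\ \ z_1\#\cdots z_n\#e\#\big)$$
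with $n\ge0$, $z_j,e\in\Sigma^*$, $|z_j|\ge2$ and $|e|\le1$. The two components are equal exactly when $z_1,\dots,z_n,e$ is the halting computation from $w_0$. Thus $W$ contains exactly one equal pair $(s,s)$ if the system halts, and none otherwise.

The set of all unequal pairs of words over $\Gamma$ is
$$D=\Delta_\Gamma\Big((\Gamma^+\times\{\lambda\})\cup(\{\lambda\}\times\Gamma^+)\cup\bigcup_{a\ne b}(a\Gamma^*\times b\Gamma^*)\Big).$$
Put $D'=D\cdot(\dashv,\dashv)$ and $U=(W\cup D)\cdot(\dashv,\dashv)$. Both are given by explicit rational expressions. If the system does not halt, then $U=D'$. If it halts, then $U=D'\cup\{(s{\dashv},s{\dashv})\}$.

*The protocol.* Channels $\alpha$ and $\beta$ carry disjoint copies of $\Gamma\cup\{\dashv\}$. Channel $\gamma$ carries the single letter $\mathsf{go}$.

From the expression for $U$, construct a finite automaton over $M_\alpha\cup M_\beta$ whose language has image $U$ under $\pi$. Choose it with one initial state, no empty transitions, and an accepting state reachable from every state. The sender is this automaton with its labels read as sends, together with a transition $!\mathsf{go}$ from each accepting state to a new state $\mathsf{done}$. Thus $\mathsf{done}$ is its only state without an outgoing send.

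The receiver starts in state $\mathsf{wait}$ and has the transitions
$$\mathsf{wait}\xrightarrow{?\mathsf{go}}r,\qquad r\xrightarrow{?a_\alpha}r_a\xrightarrow{?a_\beta}r\qquad(a\in\Gamma\cup\{\dashv\}).$$

*The reachability set is rational.* The receiver cannot move until the sender has finished. Put
$$X=\{(u,v):(zu,zv)\in U\text{ for some word }z\}.$$
The reachable configurations are exactly the following.

| Composite state | Contents of $(\alpha,\beta)$ | Contents of $\gamma$ |
|---|---|---|
| $(p,\mathsf{wait})$ with $p\neq\mathsf{done}$ | pairs sent along paths from the initial state to $p$ | $\lambda$ |
| $(\mathsf{done},\mathsf{wait})$ | $U$ | $\mathsf{go}$ |
| $(\mathsf{done},r)$ | $X$ | $\lambda$ |
| $(\mathsf{done},r_a)$ | $\{(u,v):(au,v)\in X\}$ | $\lambda$ |

The first two rows are rational by construction.

For the third row, note that a common prefix of a pair in $D'$ cannot contain $\dashv$. Removing a common prefix therefore leaves a pair in $D'$. Hence
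$$X=\begin{cases}D' & \text{if the system does not halt,}\\ D'\cup\{(t,t):t\text{ is a suffix of }s{\dashv}\} & \text{if it halts,}\end{cases} \tag{4}$$
where the empty suffix is included. In both cases $X$ is the union of a rational set and a finite set, so it is rational.

For the fourth row, take a regular language with image $X$. Keep the words whose first $\alpha$-letter is $a_\alpha$, and erase that letter. The result is regular, since an automaton needs only one extra bit to record whether the erasure has occurred. Its image is the set in the fourth row.

*Deadlocks.* In the first row the sender can send. In the second, $\gamma$ is nonempty. In the fourth, empty channels would require $(a,\lambda)\in X$, which (4) excludes. So the only possible reachable deadlock is $((\mathsf{done},r),1)$. It is reachable exactly when $(\lambda,\lambda)\in X$. By (4), this happens exactly when the tag system halts.

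An algorithm for deadlock, or for stability of $(\mathsf{done},r)$, would therefore decide halting for 2-tag systems. ∎
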